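# Growing Hamilton decompositions of abelian Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which infinite circulant graphs decompose into two-way infinite Hamilton paths, solving a problem of Bryant, Herke, Maenhaut and Webb. We also prove Alspach's conjecture for two large classes of finite abelian Cayley graphs of arbitrary valency. In particular, it holds for all sufficiently large circulants with any fixed set of edge lengths.

## 1. Introduction

Let $G$ be an abelian group and $S$ a generating set of size $k$ with $S\cap -S=\emptyset$. The $2k$-regular Cayley graph $X(G,S)$ has the edges $\{x,x+a\}$ for $x\in G$ and $a\in S$. We call this edge the *$a$-edge at $x$*. A *Hamilton decomposition* is a partition of the edges into connected spanning 2-regular subgraphs. These are Hamilton cycles if $G$ is finite, and spanning double rays otherwise.

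### Previous work

Alspach [1] conjectured that every connected Cayley graph of even valency on a finite abelian group has a Hamilton decomposition. The main known cases are:

- $k=2$ [4];
- $k=3$, for groups of odd order [16], for circulants with an element of $S$ that generates $G$ [7], and for some further groups [15];
- minimal generating sets in odd order, and strongly minimal ones in even order [11, 12];
- groups of prime-squared order [2], unions of bases of $\mathbb Z_m^d$ [14], and large dense robust expanders [10].

For $G=\mathbb Z$, Bryant, Herke, Maenhaut and Webb [5] observed two necessary conditions and asked whether they are sufficient. They proved this for $k=2$, for infinite valency, and for special families such as $\{1,\dots,k\}$ and $\{1,2,c\}$. Even $k=3$ remained open. Erde and Lehner [8] settled valency 4 for all infinite abelian groups. Erde, Lehner and Pitz [9] treated one-ended groups with generators of infinite order, which excludes $\mathbb Z$.

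### New results

Our first theorem solves the problem of [5].

**Theorem A.** *Let $S$ be a finite nonempty set of positive integers. Then $X(\mathbb Z,S)$ has a Hamilton decomposition if and only if*
$$\gcd S=1\qquad\text{and}\qquad \sum_{a\in S}a\equiv |S|\pmod 2 .$$
*The decomposition can be chosen periodic.*

The next two theorems require neither minimality nor density.

**Theorem B.** *Let $G$ have odd order and put $M=25000$. Suppose that $|H|\cdot|S\setminus H|\ge Mk$ for every proper subgroup $H$ that meets $S$. Then $X(G,S)$ has a Hamilton decomposition.*

For example, suppose that all elements of $S$ have order at least $2M$. A subgroup violating the hypothesis has $|S\setminus H|<k/2$, hence $|H|>k$, hence $|S\setminus H|<M$. So the theorem applies unless all but fewer than $M$ generators lie in one proper subgroup of order less than $Mk$.

**Theorem C.** *Let $G$ be finite with at most one involution. If every element of $S$ has order at least $1200k$, then $X(G,S)$ has a Hamilton decomposition.*

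In particular, a connected circulant on $n$ vertices with edge lengths $a_1<\dots<a_k$ has a Hamilton decomposition whenever $n\ge1200ka_k$. We do not prove Alspach's conjecture in full.

### Method

Our starting point is the growth idea of Ollis, Pasotti, Pellegrini and Schmitt [13], introduced for the Buratti–Horak–Rosa conjecture. Where a path crosses a cut in parallel strands, these strands can be lengthened without changing how they are connected. Local patterns can then be spliced into the new space. For Theorem A we grow all $k$ factors at once in this way. In a finite group the strands have fixed length, and we find space for the patterns with the local lemma.

The square switches that we use are classical [4, 11]. Layers are inserted in the 4-regular case in [4, 8], and our bookkeeping of strands is that of Brauer diagrams. Lemma 4 is a small case of the dependences among matchings studied in [6], and is akin to Xuong's adjacent-edge argument [17].

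## 2. Switches

We view a 2-factorisation as an edge colouring with colour set $S$. In the *standard* colouring every $a$-edge has colour $a$.

Suppose that in the square $x,\ x+a,\ x+a+d,\ x+d$ the two $a$-edges have one colour and the two $d$-edges another. The *$(a,d)$-switch at $x$* exchanges these colours on the square. It yields another 2-factorisation. Consider the two edges that one colour loses.

**(S1)** If they lie in different components, then two cycles become one cycle, a cycle and a path become one path with the same ends, and two paths become two paths.

**(S2)** If they lie on one cycle or path, which traverses them in the same direction, then the switch only reverses a segment of it.

## 3. Proof of Theorem A

Necessity is from [5]. The graph must be connected. Moreover, exactly $\sum a$ edges join the positive integers to the others, and each spanning double ray uses an odd number of them.

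Now assume both conditions. Then $S$ contains an odd element $b$, which we fix, and it has an even number of even elements.

### 3.1 The background colouring

Split the even elements of $S$ into pairs. For a pair $\{p,q\}$ put $g=\gcd(p,q)$, an even number. For $c\in\{p,q\}$ write $c'=c/g$, and let $\bar c$ be the other member of the pair. Modify the standard colouring for each pair as follows.

- **Type I:** $p'$ and $q'$ are odd. Take $p<q$ and put $\delta=q-p$. Exchange the colours of the $p$-edge and the $q$-edge at every multiple of $\delta$.
- **Type II:** $u=p'$ is odd and $v=q'$ is even. Exchange the colours of the $p$-edge and the $q$-edge at every multiple of $g$.

Call the result the *background*. Since $x-p\equiv x-q$ modulo $\delta$, respectively $g$, every vertex has one upward and one downward edge of each colour. So each colour class is a union of increasing double rays, its *tracks*.

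The tracks of $p$ and $q$ inside $g\mathbb Z$ are *special*. All other tracks are *ordinary*, and an ordinary track of colour $a$ is a residue class modulo $a$. Every track through an odd integer is ordinary. We name a track by any of its vertices.

In type II, colour $p$ has $v$ special tracks in place of $u$ residue classes, and colour $q$ has $u$ in place of $v$.

In type I, put $\delta'=\delta/g$, which is even. Between successive multiples of $\delta$, a special track of colour $c$ has one $\bar c$-edge followed by a *run* of $\delta'-1$ consecutive $c$-edges. It thereby advances by $n_c\delta$, where $n_p=p'+1$ and $n_q=q'-1$. So $c$ has $n_c$ special tracks, and translation by $\delta$ permutes them cyclically. As $n_c$ is even and $\gcd(n_c\delta,c)=g$, we get:

**(T1)** Points of $g\mathbb Z$ differing by an odd multiple of $\delta$ lie on different tracks of colour $c$.

**(T2)** Each special track of colour $c$ has a run in every residue class modulo $c$ contained in $g\mathbb Z$.

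In all cases, *every colour has an odd number of tracks*. Fix a period $\Pi$, divisible by all elements of $S$, under which every track is invariant.

### 3.2 Growth

A *move* is a finite sequence of switches applied to the background. We perform moves from left to right, translating each by a multiple of $\Pi$ so that long stretches of background separate them. In the middle of each stretch we put a cut, at a position congruent to $1/2$ modulo $\Pi$. Each track crosses each cut exactly once.

A *state* specifies, for each colour, a pairing of all its tracks but one. We regard each pair as the two ends of a path to the left of the current cut, called a *cap*. The unpaired track is the end of the *main path*, which comes from $-\infty$.

A move is *legal* in a state if extending these paths to the next cut creates no monochromatic cycle. The paths ending at the next cut then define a new state.

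Given a legal sequence of moves, call a cap *new* if it lies wholly to the right of the starting cut, and *old* otherwise. The sequence *clears* a colour if all final caps of that colour are new. Equivalently, all its initial caps have become part of its main path, where they stay under further moves.

**Proposition 1.** *From every state, every colour can be cleared.*

*Proof of Theorem A from Proposition 1.* A *round* clears all colours in turn. Perform rounds repeatedly. There are finitely many states, so some nonempty sequence $W$ of rounds leads from a state back to itself. Tile $\mathbb Z$ with translates $W_j$, $j\in\mathbb Z$, of the corresponding block.

Fix a colour. The caps at the right cut of $W_j$ are actual paths inside $W_j$. The remaining vertices of $W_j$, together with the caps of $W_{j-1}$, form one path. It runs from the unpaired track at the left cut of $W_j$ to the unpaired track at its right cut. These paths concatenate to a spanning double ray. ∎

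### 3.3 Chords

Suppose a switch in the background removes edges from different tracks $X,Y$ of one colour. It joins the ends arriving on $X$ and $Y$, and starts a new cap $XY$. We call this operation the *chord* $(X,Y)$. It creates a cycle exactly when $XY$ is already a cap. We often use the following observation.

**(∗)** Two pairs that share exactly one track cannot both be caps.

For distinct tracks $X,Y,Z$, the *double chord* $(X,Y,Z)$ is $(X,Y)$ followed by $(Y,Z)$. It joins the ends at $X$ and $Y$, carries the end at $Z$ to $X$, and starts a new cap $YZ$. It creates a cycle exactly when $XY$ is a cap.

A move has *no effect* on a colour if it creates no cycle of that colour and still connects each of its tracks to itself. A chord or double chord of colour $a$ is *available* if, in every state where it creates no cycle of colour $a$, some legal sequence of moves has exactly this effect on colour $a$. The sequence may change the states of other colours.

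**Lemma 2.** *Let $a,d\in S$ with $a\nmid d$. Suppose that all $d$-edges in $x+\gcd(a,d)\mathbb Z$ have colour $d$, and that the tracks of colour $a$ named below are ordinary.*

1. *If $d\mid a$ or $d\nmid2a$, then the chord $(x,x+d)$ of colour $a$ is available.*
2. *Otherwise $d$ has odd order at least 3 modulo $a$. The move consisting of the $(a,d)$-switches at $x+a$ and $x+d$ has no effect on colour $d$. Its effect on colour $a$ is the double chord $(x+2d,x+d,x)$, and the new cap contains the $d$-edge at $x+2a$.*

*In either case the double chord $(x+2d,x+d,x)$ is available if its tracks are distinct. The moves involve only the colours $a$ and $d$.*

*Proof.* (1) The switches at $x$ and at $x+a$ both give colour $a$ the required chord. If $d\mid a$, they have no effect on $d$, by (S2). If $d\nmid 2a$, they give colour $d$ the chords $(x,x+a)$ and $(x+a,x+2a)$ respectively. By (∗), one of them is legal.

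(2) Here $d=2\gcd(a,d)$, and $a/\gcd(a,d)$ is odd and at least 3. In coordinates relative to $x$, the two affected tracks of colour $d$ become
$$\dots,0,\ d,\ a+d,\ 2a+d,\dots$$
and
$$\dots,a,\ 2a,\ 2a-d,\dots,2d,\ a+2d,\dots.$$
Each returns to its own residue class modulo $d$. Colour $a$ acquires the edge $\{d,2d\}$, the path $a,\,a+d,\,a+2d$, and the edge $\{2a,2a+d\}$. This is the stated double chord. ∎

For a type II pair, the lemma also applies to the $p$-edges and $q$-edges inside $g\mathbb Z$, with the two colour names exchanged.

To *reduce* a set $Q$ of tracks of one colour to $r\in Q$ means to perform a legal sequence after which the tracks of $Q\setminus\{r\}$ are paired among themselves by new caps. The sequence must have no effect on the other tracks of that colour.

**Lemma 3.** *Let a set $Q$ of tracks of one colour be identified with an abelian group of odd order, generated by a set $T$ of nonzero elements. Suppose all double chords $(x+2d,x+d,x)$ with $x\in Q$ and $d\in T$ are available. Then, from every state, $Q$ can be reduced to any of its elements.*

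*Proof.* We prove this for the cosets of subgroups generated by elements of $T$, adding one generator at a time. The trivial subgroup needs no moves.

Suppose the claim holds for $K$, and let $K$ have index $m\ge3$ in $K+\langle d\rangle$. Call the coset $z-jd+K$ *position* $j\in\mathbb Z_m$. Reduce every position, so that one end remains in each. Reducing a position again moves its end to any desired track of that position. Hence we can apply a double chord $D_j$ to the ends at positions $j,j+1,j+2$, provided the first two do not form a cap.

Suppose the positions outside an arc $1,\dots,\ell$ are paired consecutively by new caps. Here $\ell$ is odd, and initially $\ell=m$.

If $3\le\ell<m$, apply $D_0,D_{-2},\dots$, once for each of these caps. Each is permitted by (∗). Together they carry the ends at $1,2$ across the caps to $\ell+1,\ell+2$, leaving new caps behind. This rotates the order of the $\ell$ ends by two places. If $\ell=m$, renumbering does the same. As $\ell$ is odd, every rotation can be achieved.

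If $\ell\ge3$, then by (∗) some two cyclically consecutive ends do not form a cap. Rotate them to places $\ell-2$ and $\ell-1$ of the arc, and apply the double chord there. This decreases $\ell$ by two.

Eventually one end remains, say at position 1, with caps $(2,3),\dots,(m-1,0)$. Now $D_0,D_2,\dots,D_{m-3}$ are permitted in turn, by (∗). They produce the same configuration with the end at position $-3$. Since 4 is invertible modulo $m$, the end can be moved to any position, and then to any track in it. ∎

### 3.4 Clearing an odd colour

Let $a$ be odd. Its tracks form the group $\mathbb Z_a$. By Lemma 3, it suffices to find a generating set of directions in which all double chords are available. Directions divisible by $a$ are ignored.

Every odd $d\in S$ is such a direction, by Lemma 2. From each even pair we use both members, with two exceptions in type II:

- if $u=1$, we use only $p$;
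- if $u\ge3$ and $v=2$, we use only $q$.

As $a$ is odd, the members used generate the same subgroup of $\mathbb Z_a$ as $g$. So all the directions together generate $\mathbb Z_a$.

Let $c$ be a member used, and put $e=\gcd(a,g)$. If $e\nmid x$, then $x+\gcd(a,c)\mathbb Z$ avoids $g\mathbb Z$, and Lemma 2 gives the double chord. It therefore suffices to prove the following.

**Claim.** *If $e\mid x$, then the chord $(x,x+c)$ of colour $a$ is available.*

Choose $y\in g\mathbb Z$ with $y\equiv x\pmod a$. Since $y+a$ is odd, the $c$-edge at $y+a$ lies on an ordinary track of colour $c$.

**Type I.** Adding $ag$ if necessary, assume $y\equiv g\pmod{2g}$. Put $y^*=y+ac'\delta$. Neither $y$ nor $y^*$ is a multiple of $\delta$, so the $c$-edges at both have colour $c$. They lie on different tracks by (T1), whereas $y+a$ and $y^*+a$ lie on the same track. By (∗), one of the $(a,c)$-switches at $y$ and $y^*$ is legal. Note that it involves only the colours $a$ and $c$.

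**Type II.** It is enough to reach, by moves inside $g\mathbb Z$ involving only $p$ and $q$, a legal such move that starts a new cap of colour $c$ containing the $c$-edge at $y$. We then add the $(a,c)$-switch at $y$ to that move. Its two $c$-edges lie on different paths, so by (S1) it creates no cycle of colour $c$.

For $z\in g\mathbb Z$, the $(p,q)$-switch at $z$ gives colour $p$ the chord $(z,z+p)$ modulo $q$. It gives colour $q$ the chord $(z,z+q)$ modulo $p$, except that it has no effect on $q$ when $u=1$. The new cap of colour $c$ contains the $c$-edge at $z+\bar c$.

*Case $u\ge3$, $v\ge4$.* By (∗) and the Chinese remainder theorem, the switch at some $z$ is legal. After it, the switch at $z+p+q$ is legal by (∗). Legality depends only on $z$ modulo $\operatorname{lcm}(p,q)$, and $\gcd(p+q,\operatorname{lcm}(p,q))=g$. Repeating this step, we make the switch at $y-\bar c$ legal.

*Case $u\ge3$, $v=2$, $c=q$.* Use the move of Lemma 2(2) at $z\in g\mathbb Z$. It has no effect on colour $p$, and gives colour $q$ the double chord $(z+2q,z+q,z)$ modulo $p$. By (∗) it is legal for some $z$, and afterwards it is legal at $z-2q$. Since $\gcd(2q,p)=g$, we can make it legal at $y-2p$. Its new cap then contains the $q$-edge at $y$.

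*Case $u=1$, $c=p$.* If $(y,y+p)$ is not a cap of colour $p$, the switch at $y-q$ is legal and suffices. If it is a cap, we argue directly. The $(p,q)$-switch at $y$ closes a cycle of colour $p$ through the $p$-edge at $y$. The $(a,p)$-switch at $y$, made in the same move, splices this cycle into a path by (S1). So the combined move is legal.

This proves the claim, and Proposition 1 for odd colours.

### 3.5 Clearing an even colour

Let $c$ belong to the pair $\{p,q\}$. For $i\in\mathbb Z_g$, let the *class* $C_i$ be the set of tracks of colour $c$ inside $i+g\mathbb Z$. Since $g$ is even, each class is even or odd. The special tracks form $C_0$.

#### Available operations

Lemma 2 gives the first two.

**(E1)** For odd $a\in S$, each chord $(x,x\pm a)$ between ordinary tracks is available.

**(E2)** Let $d\in S$ be even with $g\nmid d$. Either all chords $(x,x+d)$ with $x$ odd are available, or $d$ has odd order modulo $g$ and all double chords $(x,x-d,x-2d)$ with $x$ odd are available.

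**(E3)** In type I, every chord between $C_0$ and $C_b$ is available.

To prove (E3), use (T2) to choose the first vertex $y$ of a run on the given special track, with $y+b$ on the given track of $C_b$. The $(c,b)$-switch at $y$ gives the required chord. It is legal unless $b\nmid c$ and $(y,y+c)$ is a cap of colour $b$. In that event we proceed as follows.

- If $\delta'\ge4$, use the next edge of the run. The switch at $y+c$ is legal by (∗).
- If $\delta'=2$ and $b\nmid\bar c$, one of the chords $(y,y\pm\bar c)$ of colour $b$ differs from $(y,y+c)$. Apply it first, using the type I case of the Claim. This does not involve colour $c$, and it removes the obstructing cap.
- If $\delta'=2$ and $b\mid\bar c$, choose $j$ with $jc'\equiv1\pmod{\bar c/g}$, and replace $y$ by $y+jc'(c+\bar c)$. Since $c+\bar c=n_c\delta$, both tracks of colour $c$ are unchanged. Modulo $b$, the point $y$ has increased by $c$. So the switch is now legal by (∗).

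In type II, put $(V,U)=(C_0,C_b)$ if $c=p$, and $(V,U)=(C_b,C_0)$ if $c=q$. Thus colour $c$ runs along $q$-edges in $V$, and along $p$-edges in $U$. Lemmas 2 and 3 give:

**(E4)** In type II, all chords $(y,y+p)$ in $V$ are available by moves involving only $p$ and $q$. Also, $U$ can be reduced to one track.

#### A matching of the tracks

For each even $i\ne0$ in $\mathbb Z_g$, match each $x\in C_i$ with $x+b$. This leaves $C_0\cup C_b$.

- In type I these two classes have sizes $c'\pm1$ and $c'$. Match them to each other, and let $U$ consist of the one track left over.
- In type II, match $V$ by the pairs $(y,y+p)$, where $y$ ranges over one residue class $R$ modulo $2g$.

We obtain a perfect matching $\mathcal M$ of the tracks outside $U$, all of whose pairs are available chords. Write $X'$ for the mate of $X$.

Apply in turn each chord of $\mathcal M$ that is not already a cap. Now every pair of $\mathcal M$ is a cap. We will make all these caps new while preserving the pairing. Reducing $U$ then clears the colour.

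#### Pushing a cap

Suppose $X\notin U$ and $(X,Y)$ is available, where $Y\ne X'$. Apply $(X,Y)$ and then $(X,X')$. The pairing is restored, the cap $XX'$ is new, and its former contents lie on the path ending at $Y$. We say that the cap has been *pushed* to $Y$.

Next let $(X,Y,Z)$ be a double chord from (E2), with $X\notin U$. Its tracks lie in three different odd classes, hence on three different paths. Apply it, followed by $(X,X')$. Finish with $(Y,Y')$ if $Y\notin U$, and with $(Z,Z')$ if $Y\in U$.

Each of these chords joins two different paths, and the pairing is restored. The contents of all three original paths now lie on the path ending at $Z$, or on the one ending at $Y$ if $Y\in U$. The other two caps are new.

Pushing an old cap never increases the number of old caps in $\mathcal M$, and pushing it into $U$ decreases that number. So it remains to bring an arbitrary old cap into $U$.

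#### Reaching $U$

A cap of $\mathcal M$ outside $C_0\cup C_b$ has ends $x$ and $x-b$, where $x$ lies in an odd class $C_i\neq C_b$. Pushing by (E1) from $x-b$, we can change $i$ by $-b\pm a$ for any odd $a\in S$. Pushing by (E2), we can change $i$ by $d$ or by $-2d$ respectively, unless we enter $U$ first. In the second case $-2d$ generates the same subgroup of $\mathbb Z_g$ as $d$.

Since $\gcd S=1$, these steps generate the finite group $2\mathbb Z_g$. So a sequence of pushes brings the cap into $U$ or $C_b$.

In type I, a cap of $\mathcal M$ that meets $C_b$ also meets $C_0$. One further push, by (E3), takes it into $U$.

In type II, it remains to treat an old cap in $V$. If it is the cap $(y,y+p)$, consider the following move.

1. Make the $(p,q)$-switch at $y$. This closes the cap into a cycle through the $p$-edge at $y$, and starts a new cap in its place.
2. Switch this $p$-edge and the parallel $p$-edge of $U$, at $y+b$ or $y-b$, with the two $b$-edges joining them.

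By (S1), the cycle is spliced into a track of $U$, as desired. The move is legal unless one of the following holds:

- (α) $b\nmid p$, and $(y,y+p)$ modulo $b$ is a cap of colour $b$;
- (β) $u>1$, and $(y,y+q)$ modulo $p$ is a cap of colour $\bar c$.

In each condition, the pairs in question are the edges of disjoint odd cycles on the tracks. Hence fewer than half of them are caps.

Count the integers $y$ modulo $\Pi$. Fewer than half of the $y\in R$ satisfy (α). So the same is true within some class $y_0+q\mathbb Z\subseteq R$. By (E4), push the old cap within $V$ to the pair $(y_0,y_0+p)$. This leaves the state of colour $b$ unchanged. Whatever the state of $\bar c$ now is, fewer than half of the $y\in y_0+q\mathbb Z$ satisfy (β). Hence some $y$ in this class satisfies neither condition, and the move at $y$ is legal.

This proves Proposition 1 and Theorem A. ∎

## 4. Finite groups

### 4.1 Grids

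The *$(a,d)$-grid with corner $x$* is the $3\times3$ grid with twelve edges on the vertices $x+ia+jd$, where $0\le i,j\le2$. We use it only when $d,2d\notin\langle a\rangle$, so these nine vertices are distinct. It has three *settings*:

- setting 0 is the standard colouring;
- setting 1 results from the $(a,d)$-switches at $x$ and $x+a+d$;
- setting 2 results from the $(a,d)$-switches at $x+a$ and $x+d$.

In setting 0, either colour consists of three parallel paths, with ends $L_i,R_i$ for $i=1,2,3$. In every setting it consists of three paths covering the grid. Their ends are paired as follows:
$$\begin{aligned}
P_0&=\{L_1R_1,\ L_2R_2,\ L_3R_3\},\\
P_1&=\{L_1L_2,\ R_2R_3,\ L_3R_1\},\\
P_2&=\{L_2L_3,\ R_1R_2,\ L_1R_3\}.
\end{aligned}$$
By (S1), if the three paths of setting 0 lie on different cycles, then setting 1 merges these cycles.

**Lemma 4.** *Keep the rest of the colouring fixed. If a colour is a Hamilton cycle in one of the three settings, then it is a Hamilton cycle in at least two.*

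*Proof.* The rest of the colour class consists of three paths, which pair the six ends by a matching $\mu$. Setting $s$ gives a Hamilton cycle exactly when $\mu\cap P_s=\emptyset$.

The matchings $P_0,P_1,P_2$ partition the edges of the $K_{3,3}$ with sides $\{L_1,R_2,L_3\}$ and $\{R_1,L_2,R_3\}$. Suppose $\mu$ meets two of them. Then its third edge also lies in this $K_{3,3}$. No $P_s$ contains two edges of $\mu$, since that would force $\mu=P_s$. So $\mu$ meets all three, contrary to the hypothesis. ∎

**Lemma 5.** *Consider a 2-factorisation that is standard on a family of edge-disjoint grids. Suppose that for each colour separately, some choice of settings makes it a Hamilton cycle. Then one choice makes all colours Hamilton cycles.*

*Proof.* Keep a successful choice for each colour, and treat the grids one at a time. A grid involves only two colours. By Lemma 4, each of their two choices remains successful for at least two settings of this grid. So some setting suits both. Adopt it in the choices of all colours. At the end, all choices agree. ∎

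**Lemma 6.** *Let finitely many grids be chosen independently at random. Suppose that for every edge, the expected number of grids containing it is at most $1/96$. Then the grids are edge-disjoint with positive probability.*

*Proof.* We use the local lemma in the following form, obtained from [3, Lemma 5.1.1] with weights $2\Pr(A)$. If, for each event, its probability and those of its neighbours in a dependency graph sum to at most $1/4$, then with positive probability no event occurs.

Let $A_{ij}$ be the event that grids $i$ and $j$ share an edge. For each $i$ we have $\sum_j\Pr(A_{ij})\le12/96=1/8$. The event $A_{ij}$ is mutually independent of the events involving neither $i$ nor $j$. So the local lemma applies. ∎

### 4.2 Proof of Theorem B

Start with the standard colouring, in which the cycles of colour $a$ are the cosets of $\langle a\rangle$.

**Odd extensions.** Suppose the vertex sets of the cycles of colour $a$ are the cosets of a subgroup $K\ni a$. Let $d\in S$, and suppose $m=[K+\langle d\rangle:K]$ is odd and at least 3. In each coset of $K+\langle d\rangle$ fix a point $z$, and take one $(a,d)$-grid with corner in each of
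$$z+K,\quad z+2d+K,\quad\dots,\quad z+(m-3)d+K. \tag{1}$$
Suppose these grids are edge-disjoint and still standard. Putting them in setting 1 merges the cycles three at a time, until they span the cosets of $K+\langle d\rangle$.

**Choosing the extensions.** Give each colour $a$ the current subgroup $K=\langle a\rangle$. By hypothesis, $|K|\ge M$ if $K$ is proper. Put $T_i=3^iM$.

In stage $i=0,1,\dots$, consider in turn each colour whose current subgroup $K$ is proper and satisfies $T_i\le|K|<3T_i$. Pick an element $d\in S\setminus K$ that has so far been picked least often in this stage, and replace $K$ by $K+\langle d\rangle$. Each extension at least triples $|K|$. So each colour is extended at most once per stage, and all current subgroups eventually equal $G$.

The hypothesis and the bound $|S\cap K|\le|K|/2$ show that in stage $i$,
$$|S\setminus K|\ \ge\ s_i:=\max\Big\{1,\ \frac{Mk}{3T_i},\ k-\frac{3T_i}2\Big\}.$$
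Hence each $d$ is picked at most $\lceil k/s_i\rceil$ times in that stage.

For $c\in S$, let $w(c)$ be the sum of $1/|K|$ over all extensions $(a,K,d)$ with $c\in\{a,d\}$. Then
$$w(c)\le\sum_i\frac{2+k/s_i}{T_i}=\frac3M+\sum_i\frac{k}{s_iT_i}.$$
We split the last sum into three ranges.

- The terms with $T_i\le k/3$ are at most $2/T_i$, and total at most $3/M$.
- The terms with $T_i\ge Mk$ are at most $k/T_i$, and total at most $1.5/M$.
- There are at most 11 other terms, since $3M<3^{11}$. Each is at most $3/M$.

Thus $w(c)\le40.5/M<1/576$.

**Placing the grids.** For all extensions, choose the corners independently and uniformly in the cosets (1). An edge lies in at most six $(a,d)$-grids for given $a$ and $d$. So the expected number of chosen grids containing a given $c$-edge is at most $6w(c)<1/96$. By Lemma 6, the grids can be chosen edge-disjoint.

Each colour becomes a Hamilton cycle when the grids of its own extensions have setting 1 and all others have setting 0. Lemma 5 completes the proof. ∎

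### 4.3 Proof of Theorem C

For $a\in S$ put $Q_a=G/\langle a\rangle$, the set of standard cycles of colour $a$. A *triple* is a set $\{y,y+d,y+2d\}\subseteq Q_a$, where $d\in S$ has order at least 3 in $Q_a$.

Call $Y\subseteq Q_a$ *joinable* if its singletons can be merged into one class by repeatedly uniting three different classes met by a triple inside $Y$. Translates of joinable sets are joinable. By (1), every subgroup of odd order generated by elements of $S$ is joinable.

If $|G|$ is even, its Sylow 2-subgroup is cyclic and $2G$ has index 2. Then $|Q_a|$ is even exactly when $a\in2G$. In this case fix $b\in S\setminus2G$.

**Lemma 7.** *Let $|G|$ be even, $a\in S\cap2G$ and $x\in Q_a$. Then $Q_a$ splits into two joinable sets, one containing $x$ and the other containing $x\pm b$.*

*Proof.* Suppose first that the elements of $S$ of order at least 3 in $Q_a$ generate a proper subgroup $K$. Then the unique involution of $Q_a$ lies outside $K$. So $K$ has odd order and index 2. Since $b$ has even order in $Q_a$, the two cosets of $K$ are as required.

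Otherwise we show that $Q_a$ minus a point is joinable, so that $\{x\}$ and its complement are as required. Begin with the cyclic subgroup $K$ generated by an element of $S$ of even order at least 4. Removing a point leaves a progression of odd length, which is joinable.

Now adjoin a generator $d$ of order at least 3, with $m=[K+\langle d\rangle:K]\ge2$. Choose points $x_j\in K+jd$ for $0\le j<m$, and put $x_m=x_0$, so that
$$x_{j+1}\ne x_j+d\quad\text{and}\quad x_{j+2}\ne x_j+2d\qquad(0\le j\le m-2).$$
They can be chosen in order, since each has at most three forbidden values and $|K|\ge4$. For $m=2$, the second condition just says that $2d\ne0$.

Join each set $(K+jd)\setminus\{x_j\}$. Then use the triples $\{x_j,x_j+d,x_j+2d\}$ for $j=0,\dots,m-2$. They join all of $K+\langle d\rangle$ except $x_{m-1}$. Induction finishes the proof. ∎

**Reserved edges.** If $|G|$ is odd, reserve nothing. Otherwise split $S\cap2G$ into pairs, with at most one element $a_0$ left over.

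For each pair $\{a,\tilde a\}$ choose a point $x$. Reserve the edges of the $(a,b)$-squares and the $(\tilde a,b)$-squares at $x-b$ and at $x$. These are twelve edges, six of which are $b$-edges. For $a_0$, reserve one $(a_0,b)$-square, at a point $x_0$.

Different reserved sets can clash only in $b$-edges. Each choice of a point therefore has at most $18k<|G|$ forbidden values, so the sets can be made disjoint. At most $6k$ edges are reserved.

**Grids.** For every ordered pair $(a,d)$ with $d,2d\notin\langle a\rangle$, and every coset of $\langle a\rangle$, choose an $(a,d)$-grid with corner in that coset. Choose it independently and uniformly among those that avoid the reserved edges.

Each choice has at least $1200k-36k$ possible corners. So the expected number of grids through any edge is at most $2k\cdot6/(1164k)<1/96$. By Lemma 6, we may take the grids edge-disjoint.

Every triple now has a grid. Thus the cycles in any joinable set can be merged by a choice of settings. In particular, each colour $a$ with $|Q_a|$ odd can separately be made a Hamilton cycle. If $|G|$ is odd, Lemma 5 finishes the proof. Assume from now on that $|G|$ is even.

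**The leftover colour.** If $a_0$ exists, switch its reserved square. We check that $b$ can still be made a Hamilton cycle. Let $m$ be the order of $a_0$ in $Q_b$, which is odd, and put $Z_j=x_0+ja_0+\langle b\rangle$ for $j\in\mathbb Z_m$.

If $m=1$, then $Z_0$ remains one cycle, by (S2). If $m\ge3$, put the chosen $(b,a_0)$-grids with corners in $Z_1,Z_3,\dots,Z_{m-2}$ in setting 1. Altogether there is then one switch between $Z_j$ and $Z_{j+1}$ for every $j\in\mathbb Z_m$.

The switches with $0\le j\le m-2$ produce one cycle, which traverses $Z_0,\dots,Z_{m-1}$ in alternating directions. Since $m$ is odd, $Z_{m-1}$ and $Z_0$ have the same direction. So the last switch keeps a single cycle, by (S2). Join the other cosets of $\langle b,a_0\rangle$ as usual, and continue by odd extensions up to $G$.

**The paired colours.** Fix settings that make $b$ a Hamilton cycle, and treat the pairs $\{a,\tilde a\}$ one at a time. For a pair with point $x$ there are two options:

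- make the $(a,b)$-switch at $x-b$ and the $(\tilde a,b)$-switch at $x$;
- make the $(\tilde a,b)$-switch at $x-b$ and the $(a,b)$-switch at $x$.

Consider the three paths $y-b,\ y,\ y+b$ for $y=x+a,\ x,\ x+\tilde a$. They can meet only at their ends, because $a,\tilde a\in2G$ and $b\notin2G$. The two options change the pairing of their ends from $P_0$ to $P_1$ and $P_2$ respectively. The proof of Lemma 4 applies, with a shared end regarded as an outside path of length zero. So one option keeps $b$ a Hamilton cycle, and we adopt it.

Keep all switches made on reserved edges. In the resulting 2-factorisation, each colour outside $2G$ can be made a Hamilton cycle by a choice of settings.

Each colour $a\in S\cap2G$ has undergone exactly one reserved switch, between cosets $x+\langle a\rangle$ and $x\pm b+\langle a\rangle$. Without that switch, Lemma 7 gives settings that turn colour $a$ into two cycles separating these cosets. By (S1), the switch merges them.

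So every colour can separately be made a Hamilton cycle, and Lemma 5 proves Theorem C. ∎

## References

1. B. Alspach, Research problem 59, *Discrete Math.* 50 (1984), 115.
2. B. Alspach, D. Bryant, D. L. Kreher, Vertex-transitive graphs of prime-squared order are Hamilton-decomposable, *J. Combin. Des.* 22 (2014).
3. N. Alon, J. H. Spencer, *The Probabilistic Method*, Wiley.
4. J.-C. Bermond, O. Favaron, M. Mahéo, Hamiltonian decomposition of Cayley graphs of degree 4, *J. Combin. Theory Ser. B* 46 (1989), 142–153.
5. D. Bryant, S. Herke, B. Maenhaut, B. Webb, On Hamilton decompositions of infinite circulant graphs, *J. Graph Theory* 88 (2018), 434–448.
6. M. Cygan, S. Kratsch, J. Nederlof, Fast Hamiltonicity checking via bases of perfect matchings, *J. ACM* 65 (2018).
7. M. Dean, On Hamilton cycle decomposition of 6-regular circulant graphs, *Graphs Combin.* 22 (2006).
8. J. Erde, F. Lehner, Hamiltonian decompositions of 4-regular Cayley graphs of infinite abelian groups, *J. Graph Theory* 101 (2022), 559–571.
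9. J. Erde, F. Lehner, M. Pitz, Hamilton decompositions of one-ended Cayley graphs, arXiv:1709.09463.
10. D. Kühn, D. Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, *Adv. Math.* 237 (2013).
11. J. Liu, Hamiltonian decompositions of Cayley graphs on abelian groups of odd order, *J. Combin. Theory Ser. B* 66 (1996).
12. J. Liu, Hamiltonian decompositions of Cayley graphs on abelian groups of even order, *J. Combin. Theory Ser. B* 88 (2003), 305–321.
13. M. A. Ollis, A. Pasotti, M. A. Pellegrini, J. R. Schmitt, Growable realizations: a powerful approach to the Buratti–Horak–Rosa conjecture, arXiv preprint, May 2021.
14. S. Park, Hamilton decompositions of equal-side directed tori, arXiv:2605.04734.
15. E. Westlund, Hamilton decompositions of certain 6-regular Cayley graphs on Abelian groups with a cyclic subgroup of index two, *Discrete Math.* 312 (2012), 3228–3235.
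16. E. Westlund, J. Liu, D. L. Kreher, 6-regular Cayley graphs on abelian groups of odd order are hamiltonian decomposable, *Discrete Math.* 309 (2009), 5106–5110.
17. N. H. Xuong, How to determine the maximum genus of a graph, *J. Combin. Theory Ser. B* 26 (1979).
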